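\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\from}{\colon}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[On local $n$-cocycles of a C$^*$-algebra]
{On local $n$-cocycles of a C$^*$-algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a C$^*$-algebra, let $X$ be a Banach $A$-bimodule, and let
$n\in\N$. E. Samei proved that every bounded local $n$-cocycle from
$A^{(n)}$ into $X$ is an $n$-cocycle. We deduce this theorem from two
identities between finite sums. There is no induction on $n$, and the
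only analytic tool is the continuous functional calculus.
\end{abstract}

A linear map on a Banach algebra is a local derivation if it agrees at
each point with some derivation. R. V. Kadison \cite{K} proved that a
bounded map of this kind from a von Neumann algebra into a dual bimodule
is a derivation, and he asked about the analogous statement for higher
Hochschild cocycles. B. E. Johnson \cite{J} extended the result on
derivations to all C$^*$-algebras and all Banach bimodules. In the same
generality, E. Samei \cite{S} answered Kadison's question by showing that
bounded local $n$-cocycles are $n$-cocycles for every $n\in\N$.

The proofs of Samei's theorem known to us have two parts. The first is an
analysis of bilinear maps that vanish on zero products. In \cite{S} this
rests on the theory of hyper-Tauberian algebras and on Johnson's spectral
synthesis argument. The survey \cite{AKP} uses Goldstein's description of
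orthogonal forms \cite{G} instead, while the quantitative treatment in
\cite{SS} uses the Fourier algebra of the circle and a strong form of the
property $(\mathbb{B})$ of Alaminos, Bre\v{s}ar, Extremera and Villena
\cite{ABEV}. The second part is the passage to higher degrees. In
\cite{S} and \cite{SS} this is an induction, at each step of which $X$ is
replaced by a quotient of a space of operators carrying a twisted
bimodule action. Our aim is to give a self-contained proof in which each
part is a single identity. We proceed as follows.

In Section \ref{S:cocycles}, we write the coboundary of an $n$-linear map
$T$ as $F_T(da_0,\ldots,da_n)$, where $da=a\otimes1-1\otimes a$ and $F_T$
is an explicit multilinear map. If $T$ is a local $n$-cocycle, then $F_T$
vanishes when all its arguments are tensors $x\otimes y$ with $xy=0$.
Thus the theorem holds in every degree as soon as $da$ can be
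approximated by sums of such tensors. The formula for the coboundary
belongs to the standard calculus of noncommutative differential forms
(see \cite[Section 3]{CKMV}); the point here is that it makes the
induction unnecessary. The use of $n$-hyperlocal maps on the unitization
is taken from \cite{S}, and the device of inserting products into the
arguments of $T$ occurs, one argument at a time, in \cite{S} and
\cite{AKP}.

In Section \ref{S:Cstar}, we write down the required approximation for a
C$^*$-algebra. Its existence is known, being a form of property
$(\mathbb{B})$ \cite{ABEV}; see \cite{V} for the underlying theory of
tensor algebras and \cite{F} for a recent proof for $C(K)$. Partitions of
unity have also been used for such purposes before, for example in
\cite{BR} and \cite[Section 3]{AEGV}. With a piecewise linear partition,
we obtain an exact formula whose error term consists of two elementary
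tensors. None of the results quoted above is used in our proofs.

\section{Preliminaries}\label{S:prelim}

All spaces are complex. Let $A$ be a Banach algebra and $X$ a Banach
$A$-bimodule, not necessarily essential. For $n\in\N$, we write
$L^n(A,X)$ for the space of all $n$-linear maps from the $n$-fold product
$A^{(n)}$ into $X$. The coboundary of $T\in L^n(A,X)$ is
\begin{align*}
\delta^nT(a_0,\ldots,a_n)={}&a_0T(a_1,\ldots,a_n)
+\sum_{k=1}^n(-1)^kT(a_0,\ldots,a_{k-1}a_k,\ldots,a_n)\\
&+(-1)^{n+1}T(a_0,\ldots,a_{n-1})a_n,
\end{align*}
and $T$ is an {\it $n$-cocycle} if $\delta^nT=0$.

Let $A^\sharp=A\oplus\C1$ be the algebra obtained by adjoining a new
unit, whether or not $A$ has one. We may give it any algebra norm
equivalent to $\|a\|+|\lambda|$. When $A$ is a C$^*$-algebra we use the
C$^*$-norm, which is one of these. We let $1$ act as the identity on both
sides of $X$, and we extend $T\in L^n(A,X)$ to
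$\sigma(T)\in L^n(A^\sharp,X)$ by
\[
\sigma(T)(a_1+\lambda_11,\ldots,a_n+\lambda_n1)=T(a_1,\ldots,a_n).
\]
Then $\sigma(T)$ vanishes whenever one of its arguments is $1$, and it is
bounded if $T$ is.

For a unital Banach algebra $B$, we equip the algebraic tensor product
$B\otimes B$ with the projective norm
\[
\|w\|=\inf\Big\{\sum_j\|x_j\|\,\|y_j\| \;\Big|\;
w=\sum_jx_j\otimes y_j\Big\},
\]
and we put
\[
N(B)=\operatorname{span}\{x\otimes y\mid x,y\in B,\ xy=0\},
\qquad db=b\otimes1-1\otimes b\quad(b\in B).
\]
The map $d$ is linear, and $d1=0$.

\section{Local $n$-cocycles and zero products}\label{S:cocycles}

In this section $A$ is any Banach algebra, $X$ is a Banach $A$-bimodule,
and $n\in\N$. We use the terminology of \cite{S}.

\begin{defn}
Let $T\in L^n(A,X)$.\\
(i) We call $T$ a {\it local $n$-cocycle} if at each point of $A^{(n)}$
it agrees with some $n$-cocycle. That cocycle may depend on the point and
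need not be bounded.\\
(ii) We call $T$ {\it $n$-hyperlocal} if
$a_0T(a_1,\ldots,a_n)a_{n+1}=0$ whenever $a_0,\ldots,a_{n+1}\in A$
satisfy $a_ja_{j+1}=0$ for $0\leq j\leq n$.
\end{defn}

To $T\in L^n(A,X)$ we associate the $(n+1)$-linear map
$F_T\from(A^\sharp\otimes A^\sharp)^{(n+1)}\to X$ given by
\[
F_T(x_0\otimes y_0,\ldots,x_n\otimes y_n)
=x_0\,\sigma(T)(y_0x_1,y_1x_2,\ldots,y_{n-1}x_n)\,y_n.
\]
This is well defined because the right side is linear in each $x_j$ and
each $y_j$. If $T$ is bounded, then the norm of the right side is at most
a constant times $\prod_j\|x_j\|\,\|y_j\|$, so $F_T$ is bounded for the
projective norm. The following is the first of our two identities.

\begin{prop}\label{P:coboundary}
For $T\in L^n(A,X)$ and $b_0,\ldots,b_n\in A^\sharp$,
\begin{equation}\label{E:first}
F_T(db_0,\ldots,db_n)=\delta^n\sigma(T)(b_0,\ldots,b_n).
\end{equation}
In particular, if $T$ is an $n$-cocycle, then so is $\sigma(T)$.
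\end{prop}

\begin{proof}
Expand the left side, choosing $b_j\otimes1$ or $-1\otimes b_j$ from each
$db_j$. If $b_{j-1}\otimes1$ is followed by $-1\otimes b_j$, then the
$j$th argument of $\sigma(T)$ is $1$, and the term vanishes. What remains
is
\[
\sum_{k=0}^{n+1}(-1)^k
F_T(1\otimes b_0,\ldots,1\otimes b_{k-1},b_k\otimes1,\ldots,b_n\otimes1).
\]
The value of $F_T$ in the $k$th summand is
\[
\begin{cases}
b_0\,\sigma(T)(b_1,\ldots,b_n)&\text{if }k=0,\\
\sigma(T)(b_0,\ldots,b_{k-1}b_k,\ldots,b_n)&\text{if }1\leq k\leq n,\\
\sigma(T)(b_0,\ldots,b_{n-1})\,b_n&\text{if }k=n+1.
\end{cases}
\]
This proves \eqref{E:first}. Since $d1=0$, it follows that
$\delta^n\sigma(T)$ depends only on the components of $b_0,\ldots,b_n$ in
$A$. On $A^{(n+1)}$ it equals $\delta^nT$, which gives the last
assertion.
\end{proof}

\begin{prop}\label{P:hyperlocal}
If $T\in L^n(A,X)$ is a local $n$-cocycle, then $\sigma(T)$ is
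$n$-hyperlocal.
\end{prop}

\begin{proof}
Let $b_0,\ldots,b_{n+1}\in A^\sharp$ satisfy $b_jb_{j+1}=0$ for
$0\leq j\leq n$. Applying the hypothesis to the components of
$b_1,\ldots,b_n$ in $A$, we find an $n$-cocycle $S\in L^n(A,X)$ with
$\sigma(S)(b_1,\ldots,b_n)=\sigma(T)(b_1,\ldots,b_n)$. By Proposition
\ref{P:coboundary}, $\sigma(S)$ is an $n$-cocycle. Hence
\[
0=\delta^n\sigma(S)(b_0,\ldots,b_n)\,b_{n+1}
=b_0\,\sigma(T)(b_1,\ldots,b_n)\,b_{n+1},
\]
because every term in the expansion of the middle expression, except the
first, contains one of the products $b_jb_{j+1}$.
\end{proof}

We can now treat all degrees at once.

\begin{thm}\label{T:general}
Suppose that $da$ lies in the closure of $N(A^\sharp)$ for every
$a\in A$. Then every bounded local $n$-cocycle $T$ from $A^{(n)}$ into
$X$ is an $n$-cocycle.
\end{thm}

\begin{proof}
Let $x_j,y_j\in A^\sharp$ satisfy $x_jy_j=0$ for $0\leq j\leq n$. In the
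sequence
\[
x_0,\quad y_0x_1,\quad y_1x_2,\quad\ldots,\quad y_{n-1}x_n,\quad y_n,
\]
the product of each term with the next is zero. Thus
$F_T(x_0\otimes y_0,\ldots,x_n\otimes y_n)=0$ by Proposition
\ref{P:hyperlocal}. Being multilinear and bounded, $F_T$ therefore
vanishes whenever all its arguments lie in the closure of $N(A^\sharp)$.
By \eqref{E:first},
\[
\delta^nT(a_0,\ldots,a_n)=F_T(da_0,\ldots,da_n)=0
\qquad(a_0,\ldots,a_n\in A).\qedhere
\]
\end{proof}

\section{C$^*$-algebras}\label{S:Cstar}

It remains to check the hypothesis of Theorem \ref{T:general}. This is
done by our second identity, \eqref{E:second} below.

\begin{prop}\label{P:approx}
Let $B$ be a unital C$^*$-algebra. Then $da$ lies in the closure of
$N(B)$ for every $a\in B$.
\end{prop}

\begin{proof}
By linearity we may assume that $a$ is self-adjoint. For $j\in\Z$, let
$h_j(t)=\max\{1-|t-j|,0\}$. On an interval $[m,m+1]$ with $m\in\Z$, the
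only nonzero functions among these are $h_m(t)=m+1-t$ and
$h_{m+1}(t)=t-m$. Hence, on $\R$,
\[
\sum_jh_j(t)=1,\qquad\sum_jjh_j(t)=t,\qquad
h_jh_k=0\quad\text{if }|j-k|\geq2.
\]
Fix $\eps>0$ and put $p_j=h_j(a/\eps)$. Only finitely many of these
self-adjoint elements are nonzero, and the functional calculus gives
\[
\sum_jp_j=1,\qquad\eps\sum_jjp_j=a,\qquad
p_jp_k=0\quad\text{if }|j-k|\geq2.
\]
Let $u=\sum_ji^jp_j$, where $i=\sqrt{-1}$. Then $\|u\|\leq1$, since
$|\sum_ji^jh_j|\leq\sum_jh_j=1$. We have
\[
da=\eps\sum_{j,k}(j-k)\,p_j\otimes p_k,\qquad
u\otimes u^*-u^*\otimes u=\sum_{j,k}(i^{j-k}-i^{k-j})\,p_j\otimes p_k,
\]
and therefore
\begin{equation}\label{E:second}
da-\frac{\eps}{2i}(u\otimes u^*-u^*\otimes u)
=\eps\sum_{j,k}\Big(j-k-\sin\frac{(j-k)\pi}{2}\Big)\,p_j\otimes p_k.
\end{equation}
If $|j-k|\leq1$, the coefficient of $p_j\otimes p_k$ on the right is
zero. If $|j-k|\geq2$, then $p_jp_k=0$. So the right side belongs to
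$N(B)$, and its distance from $da$ is at most $\eps\|u\|^2\leq\eps$.
\end{proof}

We have arrived at the main theorem of \cite{S}.

\begin{thm}\label{T:main}
For every C$^*$-algebra $A$, every Banach $A$-bimodule $X$ and every
$n\in\N$, each bounded local $n$-cocycle from $A^{(n)}$ into $X$ is an
$n$-cocycle.
\end{thm}

\begin{proof}
Apply Proposition \ref{P:approx} to $B=A^\sharp$, and then Theorem
\ref{T:general}.
\end{proof}

\begin{rem}
The proof of Theorem \ref{T:general} uses the local hypothesis only
through Proposition \ref{P:hyperlocal}. Thus it also recovers the
characterization underlying \cite{S}: a bounded $n$-linear map $T$ from a
C$^*$-algebra into a Banach bimodule is an $n$-cocycle if and only if
$\sigma(T)$ is $n$-hyperlocal.
\end{rem}

\end{document}
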